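\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Santal\'o inequality for the polarity transform via one convex body]
{A note on Santal\'o inequality for the polarity transform and its reverse,
via a single convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artstein-Avidan and Slomka proved that
\[
c^n|B_2^n|^2\le\int_{\R^n}e^{-\varphi}\int_{\R^n}e^{-\varphi^\circ}
\le\bigl(|B_2^n|\,n!\bigr)^2\Bigl(1+\frac Cn\Bigr)
\]
for even geometric convex functions $\varphi$, where $\varphi^\circ$ is the
polarity transform, and that the lower bound does not require evenness.
We derive both bounds from one elementary comparison. If $K$ is the closed
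convex hull of the points $x/\sqrt{1+\varphi(x)^2}$, then the product of
the two integrals lies between $e^{-2}|K||K^\circ|$ and
$(1+8/n)(n!)^2|K||K^\circ|$.
\end{abstract}

\maketitle

\section{Introduction and main results}

We work in $\R^n$ with its usual scalar product $\ip{\cdot}{\cdot}$,
Euclidean norm $|\cdot|$ and unit ball $B_2^n$. For a set $K$ we write $|K|$
for its Lebesgue measure and
\[
K^\circ=\{y\in\R^n:\ \ip xy\le1\text{ for all }x\in K\}
\]
for its polar. By a convex body we mean a compact convex set with the origin
in its interior. Two classical theorems will be used. Santal\'o's inequality
\cite{S} (see also \cite{MP}) states that
\begin{equation}\label{eq:S}
|K||K^\circ|\le|B_2^n|^2\qquad\text{for every convex body with }K=-K.
\end{equation}
The Bourgain--Milman inequality \cite{BM} provides a universal $c_0>0$ such
that
\begin{equation}\label{eq:BM}
|K||K^\circ|\ge c_0^n|B_2^n|^2\qquad\text{for every convex body }K.
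\end{equation}

Both theorems have versions for log-concave functions $e^{-\varphi}$ in which
the Legendre transform takes the place of the polar; see \cite{B86,AKM,FM}
for the first and \cite{KM} for the second. This note concerns another
duality. A function $\varphi:\R^n\to[0,\infty]$ is a \emph{geometric convex
function} if it is convex, lower semi-continuous and vanishes at the origin.
Its \emph{polarity transform} \cite{R,AM} is
\[
\varphi^\circ(y)=\sup_{x\in\R^n}\frac{\ip xy-1}{\varphi(x)},
\]
where $a/0=\infty$ for $a>0$, $a/0=0$ for $a\le0$, and $a/\infty=0$.
We give a short proof of the main theorem of \cite{AS}.

\begin{thm}[Artstein-Avidan and Slomka]\label{thm:main}
There are universal constants $c,C>0$ such that every even geometric convex
function $\varphi$ on $\R^n$ with $0<\int e^{-\varphi}<\infty$ satisfies
\[
c^n|B_2^n|^2\le\int_{\R^n}e^{-\varphi}\int_{\R^n}e^{-\varphi^\circ}
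\le\bigl(|B_2^n|\,n!\bigr)^2\Bigl(1+\frac Cn\Bigr).
\]
The lower bound remains true when $\varphi$ is not even.
\end{thm}

Our constants are $c=c_0/e^2$ and $C=8$. The only results we quote are
\eqref{eq:S} and \eqref{eq:BM}, which are also used in \cite{AS}. They are
inherent in the statement: for $\varphi$ equal to $0$ on $K$ and $\infty$
elsewhere the lower bound is \eqref{eq:BM}, and for $\varphi$ a norm the
upper bound is \eqref{eq:S} up to the factor $1+C/n$.

The proof in \cite{AS} rests on the inclusions
\begin{equation}\label{eq:old}
\{\varphi\le1/s\}^\circ\subseteq\{\varphi^\circ\le s\}
\subseteq(1+st)\{\varphi\le t\}^\circ\qquad(s,t>0),
\end{equation}
which extend a result of Milman and Rotem \cite{MR}, and on a preliminary
study of integrability. The upper bound is obtained by cutting an integral at
a level $t$ and tuning $t$ to the dimension. The lower bound is obtained by
applying \eqref{eq:BM} at every level, followed by the Cauchy--Schwarz
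inequality for integrals. Two shorter routes to the upper bound are known.
Lehec observed (see \cite[Section~3]{AS}) that Ball's argument \cite{B86,FM},
which uses the Pr\'ekopa--Leindler inequality, bounds the product by
\begin{equation}\label{eq:Lehec}
\Bigl(\int_{\R^n}e^{-\sqrt{(|x|^2-1)_+}}\,dx\Bigr)^2 .
\end{equation}
Gilboa, Segal and Slomka \cite[Theorem~1.3]{GSS} bound it by
$|B_2^n|^2(1+(n!)^{2/n})^n$. This bound follows from the second inclusion in
\eqref{eq:old}, which they quote, by applying \eqref{eq:S} to every level
set, integrating over both levels and using Minkowski's inequality. Neither
route gives the lower bound.

Here one construction gives both bounds. We replace $\varphi$ by the set
\begin{equation}\label{eq:K}
K=\overline{\operatorname{conv}}\,
\Bigl\{\frac{x}{\sqrt{1+\varphi(x)^2}}:\ \varphi(x)<\infty\Bigr\},
\end{equation}
and check in four short steps that $K$ controls $\varphi$, and $K^\circ$
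controls $\varphi^\circ$, from above and from below. The reason is the
inequality $1+st\le\sqrt{1+s^2}\sqrt{1+t^2}$, which separates the two levels
in \eqref{eq:old}. Each of \eqref{eq:S} and \eqref{eq:BM} is then applied
once, to the same set $K$. No level has to be chosen, neither the
Pr\'ekopa--Leindler inequality nor an integrability lemma is needed, and of
the polarity transform we use only the definition.

The general idea of replacing a log-concave function by a convex body goes
back to Ball \cite{B88}, and was applied to the reverse inequality by Klartag
and Milman \cite{KM}. The upper bound that we reach is exactly Lehec's
quantity \eqref{eq:Lehec}. To our knowledge, the use of the set \eqref{eq:K}
is new.

Section~\ref{sec:pre} compares $\varphi$ with $K$ and $\varphi^\circ$ with
$K^\circ$. The upper bound of Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:up} and the lower bound in Section~\ref{sec:low}.

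\section{Preliminary facts}\label{sec:pre}

Fix a geometric convex function $\varphi$, and put $D=\{\varphi<\infty\}$ and
$w(s)=\sqrt{1+s^2}$. Let $K$ be the set \eqref{eq:K}. It is closed and
convex, it contains the origin, and $K=-K$ if $\varphi$ is even.

\subsection{Comparing level sets with $K$ and its polar}

For $0\le s<\infty$, the definitions of $\varphi^\circ$ and $K^\circ$ read
\begin{align}
\varphi^\circ(y)\le s&\iff\ip xy\le1+s\varphi(x)
&&\text{for all }x\in D,\label{eq:def}\\
y\in K^\circ&\iff\ip xy\le w(\varphi(x))
&&\text{for all }x\in D.\label{eq:Kpolar}
\end{align}
Note that $\varphi^\circ\ge0$, since $x=0$ contributes $0$ to the supremum,
and that $\varphi^\circ$ has closed level sets by \eqref{eq:def}.

\begin{prop}\label{prop:sets}
For every $s\ge0$,
\begin{align*}
&\textup{(a)}\quad K\subseteq\{\varphi\le1\},&
&\textup{(b)}\quad\{\varphi\le s\}\subseteq w(s)K,\\
&\textup{(c)}\quad K^\circ\subseteq\{\varphi^\circ\le1\},&
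&\textup{(d)}\quad\{\varphi^\circ\le s\}\subseteq w(s)K^\circ.
\end{align*}
\end{prop}

\begin{proof}
(a) Let $x\in D$ and $\lambda=w(\varphi(x))\ge\max\{1,\varphi(x)\}$. Convexity
and $\varphi(0)=0$ give $\varphi(x/\lambda)\le\varphi(x)/\lambda\le1$. The set
$\{\varphi\le1\}$ is closed and convex, so it contains $K$.

(b) If $\varphi(x)\le s$, then $x\in w(\varphi(x))K\subseteq w(s)K$.

(c) If $y\in K^\circ$, then $\ip xy\le w(\varphi(x))\le1+\varphi(x)$ for all
$x\in D$. Hence $\varphi^\circ(y)\le1$ by \eqref{eq:def}.

(d) If $\varphi^\circ(y)\le s$, then
$\ip xy\le1+s\varphi(x)\le w(s)\,w(\varphi(x))$ for all $x\in D$, by the
Cauchy--Schwarz inequality in $\R^2$. Hence $y/w(s)\in K^\circ$ by
\eqref{eq:Kpolar}.
\end{proof}

\subsection{Comparing integrals with volumes}

For $n\ge0$ set
\[
I_n=\int_0^\infty e^{-s}(1+s^2)^{n/2}\,ds<\infty .
\]

\begin{cor}\label{cor:int}
With values in $[0,\infty]$,
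\[
\frac{|K|}{e}\le\int_{\R^n}e^{-\varphi}\le I_n|K|
\qquad\text{and}\qquad
\frac{|K^\circ|}{e}\le\int_{\R^n}e^{-\varphi^\circ}\le I_n|K^\circ|.
\]
In particular, if $0<\int e^{-\varphi}<\infty$, then $K$ is compact and has
non-empty interior.
\end{cor}

\begin{proof}
The lower bounds follow from (a) and (c). The upper bounds follow from (b)
and (d), since $\int e^{-\psi}=\int_0^\infty e^{-s}|\{\psi\le s\}|\,ds$ for
measurable $\psi\ge0$. Finally, a convex set of finite positive volume is
bounded and has interior points.
\end{proof}

\section{Santal\'o inequality for the polarity transform}\label{sec:up}

\begin{prop}\label{prop:up}
If $\varphi$ is an even geometric convex function on $\R^n$ with
$0<\int e^{-\varphi}<\infty$, then
\[
\int_{\R^n}e^{-\varphi}\int_{\R^n}e^{-\varphi^\circ}\le I_n^2|B_2^n|^2
\le\bigl(|B_2^n|\,n!\bigr)^2\Bigl(1+\frac8n\Bigr).
\]
\end{prop}

\begin{proof}
The set $K$ is a symmetric convex body, so the first inequality follows from
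Corollary~\ref{cor:int} and \eqref{eq:S}.

Put $a_n=I_n/n!$, so that $a_0=1$ and
$a_1\le\int_0^\infty e^{-s}(1+s)\,ds=2$. For $n\ge2$ the mean value theorem
gives $(1+s^2)^{n/2}\le s^n+\frac n2(1+s^2)^{(n-2)/2}$. Integrating against
$e^{-s}$ and dividing by $n!$, we get
\begin{equation}\label{eq:rec}
a_n\le1+\frac{a_{n-2}}{2(n-1)}.
\end{equation}
By induction $a_n\le2$ for all $n$. Then \eqref{eq:rec} gives
$a_n\le1+\frac1{n-1}\le1+\frac2n$ for $n\ge2$, and $a_1\le1+2$ as well. Hence
$a_n^2\le1+\frac8n$ for all $n\ge1$.
\end{proof}

\begin{rem*}
Although this is not needed for Theorem~\ref{thm:main}, the argument is sharp
including the term of order $1/n$. Let $M_n$ be the supremum of
$\int e^{-\varphi}\int e^{-\varphi^\circ}/(|B_2^n|\,n!)^2$ over the functions
in Proposition~\ref{prop:up}. We claim that
\[
M_n=1+\frac{1+o(1)}{n}\qquad(n\to\infty).
\]
Since $a_n\le1+2/n$, one more use of \eqref{eq:rec} gives
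$M_n\le a_n^2\le1+\frac1n+O(n^{-2})$.

For the converse fix $\varepsilon>0$, put $b=(1+\varepsilon)n$, and let
$\varphi(x)=b|x|$ on $B_2^n$ and $\varphi=\infty$ elsewhere. (Truncated norms
of this kind are the extremizers of a related problem solved in \cite{FS}.)
By \eqref{eq:def}, $\{\varphi^\circ\le s\}=(1+bs)B_2^n$. Keeping the two
leading terms of $(1+bs)^n$, and using polar coordinates for $\varphi$, we find
\[
\int e^{-\varphi^\circ}\ge|B_2^n|\,n!\,b^n\Bigl(1+\frac1b\Bigr),\qquad
\int e^{-\varphi}=|B_2^n|\,n!\,b^{-n}(1-\delta),
\]
where
\[
\delta=\int_b^\infty\frac{r^{n-1}e^{-r}}{(n-1)!}\,dr
\le e^{-\varepsilon n}\int_0^\infty
\frac{r^{n-1}e^{-r/(1+\varepsilon)}}{(n-1)!}\,dr
=\bigl((1+\varepsilon)e^{-\varepsilon}\bigr)^n .
\]
As $\delta$ is exponentially small in $n$, we obtain
$\liminf n(M_n-1)\ge1/(1+\varepsilon)$. Letting $\varepsilon\to0$ proves the
claim.
\end{rem*}

\section{Reverse Santal\'o inequality for the polarity transform}
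\label{sec:low}

\begin{prop}\label{prop:low}
If $\varphi$ is a geometric convex function on $\R^n$, not necessarily even,
with $0<\int e^{-\varphi}<\infty$, then
\[
\int_{\R^n}e^{-\varphi}\int_{\R^n}e^{-\varphi^\circ}
\ge e^{-2}c_0^n|B_2^n|^2\ge\Bigl(\frac{c_0}{e^2}\Bigr)^n|B_2^n|^2 .
\]
\end{prop}

\begin{proof}
By Corollary~\ref{cor:int}, the product is at least $e^{-2}|K||K^\circ|$, and
$K$ is compact with non-empty interior. If the origin is an interior point of
$K$, apply \eqref{eq:BM}. If it is a boundary point, then the convex set
$K^\circ$ contains a ball (as $K$ is bounded) and a ray (an outer normal to
$K$ at the origin), so $|K^\circ|=\infty$.
\end{proof}

In \cite{AS} the factor in front of $c_0^n$ is $0.7$ rather than $e^{-2}$;
this affects only the value of the universal constant $c$.
Propositions~\ref{prop:up} and~\ref{prop:low} together prove
Theorem~\ref{thm:main}.

\end{document}
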